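\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fut}{Fut}

\title[K-moduli of complete intersections with many hyperplane sections]{K-moduli of log Fano complete intersections with arbitrarily many hyperplane sections}
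\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the K-moduli of log Fano pairs $(X,c_1D_1+\dots+c_mD_m)$, where $X$ is a complete intersection of hypersurfaces of equal degree and the $D_i$ are hyperplane sections. When $X$ is an intersection of two quadrics, a cubic or a quadric, we identify the K-moduli stack with an explicit VGIT stack. This holds in every dimension, for any number of hyperplanes, and for all rational coefficients in the log Fano range. For every other type of equal-degree complete intersection, we show that the same statement fails in each dimension in which $X$ is Fano. As applications, we determine when these K-moduli spaces are non-empty, compute the stability thresholds of unstable pairs by one-parameter subgroups, and describe GIT semistability at the Calabi--Yau boundary.
\end{abstract}

\maketitle
\tableofcontents

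\section{Introduction}

K-polystable log Fano pairs are parametrised by projective K-moduli spaces, which undergo wall crossings when the coefficients of the boundary vary \cite{Xu25,ADL24}. The general theory does not say which pairs lie in a given K-moduli space. An isomorphism with a Geometric Invariant Theory (GIT) quotient answers this question, and reduces the location of the walls to a finite computation.

Papazachariou \cite{Pap22} set up the variation of GIT (VGIT) for tuples formed by a complete intersection and $m$ hyperplanes. The main theorem of that paper identifies VGIT with K-moduli for pairs $(S,(1-\beta)D)$, where $S\subset\PP^4$ is an intersection of two quadrics, $D$ is one hyperplane section and $\beta>\frac34$. Gallardo, Martinez-Garcia and Spotti \cite{GMGS21} had proved a similar result for cubic surfaces. Martinez-Garcia, Papazachariou and Zhao \cite{MGPZ24} later removed the bound on $\beta$ in both cases, still for surfaces with one divisor. Without boundary, K-moduli and GIT agree in all dimensions for intersections of two quadrics, by Spotti--Sun \cite{SS17}, and for cubics, by 2026 manuscripts of Kong--Shen--Zhao--Zhao and Pan--Wu (see the account in \cite[Chapter 2]{LX26}).

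In this paper we treat the general tuples of \cite{Pap22}. Fix integers $n\ge2$, $k\ge1$, $d\ge2$, and put
\[
N=n+k,\qquad \kappa=k(d-1),\qquad r=n+1-\kappa .
\]
We say that $X\subset\PP^N$ is \emph{of type $(k,d)$} if it is a complete intersection of $k$ hypersurfaces of degree $d$. Then $\dim X=n$ and $\omega_X=\cO_X(-r)$, and we always assume $r\ge1$. The inequality $\kappa\le2$ holds exactly for quadrics, cubics and intersections of two quadrics.

For $\vec c\in\QQ_{>0}^m$ we write $c=\sum c_i$, so that the log Fano range is $c<r$. Let $\cM^K(\vec c)$ be the K-moduli stack of pairs $(X,\sum c_iD_i)$ with $X$ of type $(k,d)$ and $D_i$ hyperplane sections, together with their K-semistable degenerations (Definition \ref{def:stack}). Let $\cM^{GIT}(\vec t)$ be the stack of $\vec t$-semistable tuples $(X,H_1,\dots,H_m)$ (Section \ref{sec:vgit}).

\begin{theorem}[see Theorem \ref{thm:main}]\label{intro:main}
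Suppose that $\kappa\le2$. For every $n\ge2$, every $m\ge0$ and every $\vec c\in\QQ^m_{>0}$ with $c<r$, there is a natural isomorphism $\cM^K(\vec c)\cong\cM^{GIT}(\vec t(\vec c))$, where
\begin{equation}\label{eq:t}
t_i(\vec c)=\frac{d(n+1)\,c_i}{(d-1)(N+1)+c}.
\end{equation}
It descends to the good moduli spaces, and K-(semi/poly)stability is equivalent to GIT (semi/poly)\-stability.
\end{theorem}

For $n=k=d=2$, $m=1$ and $c=1-\beta$, formula \eqref{eq:t} gives the slope $\frac{6(1-\beta)}{6-\beta}$ of \cite{Pap22}. The hypothesis $\kappa\le2$ cannot be weakened in any dimension.

\begin{theorem}[see Theorem \ref{thm:sharp}]\label{intro:sharp}
Suppose that $\kappa\ge3$, and let $m>r$. If $c<r$ is close enough to $r$, then $\cM^K(\frac cm,\dots,\frac cm)$ contains a K-stable pair which is not a variety of type $(k,d)$ with hyperplane sections.
\end{theorem}

\subsection*{Degenerations of pairs with small volume}

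With one hyperplane, K-semistability forces $c\le\kappa/n$. With many hyperplanes, $c$ can approach $r$ in every dimension, and the volume $d^k(r-c)^n$ tends to zero. The lower bounds for local volumes used in \cite{SS17,GMGS21,Pap22} then give no control on the limit. We replace them by the following statement, which is uniform in the coefficients and does not assume smoothability.

\begin{theorem}[see Theorem \ref{thm:rigid}]\label{intro:rigid}
Suppose that $\kappa\le2$. Let $(X,\sum c_iD_i)$ be an $n$-dimensional K-semistable log Fano pair, and let $L$ be an ample $\QQ$-Cartier Weil divisor such that
\begin{equation}\label{eq:dagger}
-K_X\sim rL,\qquad L^n=d^k,\qquad h^0(X,L)\ge N+1,\qquad D_i\in|L|.
\end{equation}
Then $L$ is Cartier and $|L|$ embeds $X$ as a variety of type $(k,d)$.
\end{theorem}

The proof studies the image $Z$ of the rational map given by $|L|$. If $\dim Z<n$, a slope inequality for the tangent sheaf shows that $Z$ has minimal degree. For cubics without boundary this reduction is in the work of K.~Liu and H.~Xu \cite[Chapter 2]{LX26}, who point to related arguments of Kong--Shen--Zhao--Zhao and H\"oring--Peternell. We show that it survives the addition of hyperplane sections with any coefficients.

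The remaining steps of \cite{LX26} use estimates that are lost as $c\to r$, and we argue differently. We prove that the fibres over $Z$ would be curves, construct two commuting vector fields along them, and contradict the reductivity of the automorphism group. When $\dim Z=n$, we exclude base points by Gr\"unbaum's inequality for convex bodies.

\subsection*{Explicit consequences}

Theorem \ref{intro:main} turns questions about these pairs into questions about weights on linear coordinates.

\begin{corollary}[see Corollaries \ref{cor:smooth}, \ref{cor:delta} and \ref{cor:cy}]\label{intro:cor}
Suppose that $\kappa\le2$. Let $X$ be of type $(k,d)$, and let $\Delta=\sum c_iD_i$ with $D_i$ hyperplane sections.
\begin{enumerate}
\item For $c<r$, the stack $\cM^K(\vec c)$ is non-empty if and only if $(n+1)c_i\le\kappa+c$ for all $i$. In that case it contains every log smooth pair $(X,\Delta)$.
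\item If $(X,\Delta)$ is a K-unstable log Fano pair, its stability threshold is the infimum of an explicit function of one-parameter subgroups of $\operatorname{GL}(N+1)$.
\item For $c=r$, the pair $(X,\Delta)$ is semi log canonical if and only if it is GIT semistable for $\vec t=\vec c$.
\end{enumerate}
\end{corollary}

\subsection*{Outline of the paper}

Section \ref{sec:prelim} states the results that we quote, and Section \ref{sec:vgit} sets up the VGIT problem. In Section \ref{sec:deg} we prove Theorem \ref{intro:rigid}. In Section \ref{sec:cm} we show that K-semistability implies GIT semistability. Theorem \ref{intro:main} and Corollary \ref{intro:cor} are proved in Section \ref{sec:main}, and Theorem \ref{intro:sharp} in Section \ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. A \emph{log Fano pair} is a projective klt pair $(X,\Delta)$ with $\Delta$ an effective $\QQ$-divisor and $-K_X-\Delta$ ample. For a projective klt pair, an ample $\QQ$-divisor $L$ and a prime divisor $E$ on a resolution $\pi\colon W\to X$, let $A_{X,\Delta}(E)$ be the log discrepancy, and put
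\[
S_L(E)=\frac1{L^n}\int_0^\infty\vol(\pi^*L-xE)\,dx,\qquad
\delta(X,\Delta;L)=\inf_E\frac{A_{X,\Delta}(E)}{S_L(E)}.
\]
The \emph{stability threshold} of a log Fano pair is $\delta(X,\Delta)=\delta(X,\Delta;-K_X-\Delta)$.

Let $(\cX,\Delta_\cX)$ be a normal test configuration polarised by $-K_\cX-\Delta_\cX$, compactified trivially over $\infty\in\PP^1$. Its Futaki invariant, which is the normalised weight of the CM line bundle, is
\begin{equation}\label{eq:fut}
\Fut(\cX,\Delta_\cX)=-\frac{(-K_{\cX/\PP^1}-\Delta_\cX)^{n+1}}{(n+1)(-K_X-\Delta)^n}.
\end{equation}

\begin{theorem}\label{thm:K}
The following statements hold.
\begin{enumerate}
\item[(K1)] A log Fano pair is K-semistable if and only if $\delta\ge1$, and K-stable if and only if $\delta>1$ \cite{BJ20,LXZ22,Xu25}.
\item[(K2)] We have $\delta(X,\Delta;L)>0$. If $L$ is Cartier and $0<\gamma<\delta(X,\Delta;L)$, then for $j\gg0$ and every basis $s_1,\dots,s_h$ of $H^0(X,jL)$, the pair $(X,\Delta+\frac{\gamma}{jh}\sum\operatorname{div}s_i)$ is lc \cite{BJ20}.
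\item[(K3)] K-semistability and K-stability are open in families of log Fano pairs \cite{BLX22,Xu25}.
\item[(K4)] A family of K-semistable log Fano pairs over a punctured curve has a K-semistable filling after a finite base change \cite{BHLLX21,LXZ22}.
\item[(K5)] A K-semistable pair has a special test configuration with K-polystable central fibre. Each of its normal test configurations with $\Fut=0$ has a K-semistable log Fano pair as central fibre \cite{LWX21}.
\item[(K6)] A K-polystable pair has reductive automorphism group \cite{ABHLX20} and a weak K\"ahler--Einstein metric, with bounded potential \cite{BBEGZ19}, \cite[Theorem 1.6]{LXZ22}.
\end{enumerate}
\end{theorem}

A \emph{family of marked log Fano pairs} over a reduced scheme $T$ is a flat projective morphism $\cX\to T$ with K-flat relative Mumford divisors $\cD_1,\dots,\cD_m$ \cite[Chapter 7]{Kol23}, such that $K_{\cX/T}+\sum c_i\cD_i$ is $\QQ$-Cartier and the fibres are log Fano pairs. K-semistable marked pairs of fixed dimension, volume and coefficients are parametrised by an Artin stack of finite type. It has a proper good moduli space, and its closed points are the K-polystable pairs. See \cite{Xu25}, and \cite{LZ24} for several marked divisors.

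\begin{definition}\label{def:stack}
Consider the locus in this stack where $X$ is smooth of type $(k,d)$ and the $D_i$ are smooth hyperplane sections meeting transversally. We call such pairs \emph{log smooth}. The stack $\cM^K(\vec c)$ is the closure of this locus. As in \cite{ADL24,MGPZ24}, it carries the reduced structure.
\end{definition}

We also need a uniform estimate for Monge--Amp\`ere equations.

\begin{theorem}[\cite{EGZ08,EGZ09,DP10}]\label{thm:MA}
Let $(W,\omega_0)$ be a compact K\"ahler manifold of dimension $n$ with a smooth volume form $dV$. Let $\theta\ge0$ be a smooth closed $(1,1)$-form with $\int\theta^n>0$, and let $p>1$. For $\epsilon\in[0,1]$ and $g\in L^p$, a bounded $(\theta+\epsilon\omega_0)$-plurisubharmonic solution of
\[
(\theta+\epsilon\omega_0+dd^cu)^n=g\,dV,\qquad \sup u=0,
\]
is unique. Moreover, $\|u\|_\infty$ is bounded in terms of $\|g\|_{L^p}$, independently of $\epsilon$.
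\end{theorem}

\section{VGIT of complete intersections and hyperplanes}\label{sec:vgit}

Let $V=H^0(\PP^N,\cO(1))$. Following \cite{Pap22}, we use the parameter space
\[
\cR_m=\operatorname{Gr}(k,\operatorname{Sym}^dV)\times|\cO_{\PP^N}(1)|^m .
\]
A point $P=(\Phi,l_1,\dots,l_m)$ determines the base scheme $X_P$ of $\Phi$, the hyperplanes $H_i=\{l_i=0\}$ and, when it is defined, the divisor $\Delta_P=\sum c_iH_i|_{X_P}$. Let $\cR_m^{ss}(\vec t)$ be the semistable locus for $\operatorname{SL}(N+1)$ and the polarisation $\cO(1,t_1,\dots,t_m)$. We put
\[
\cM^{GIT}(\vec t)=[\cR_m^{ss}(\vec t)/\PGL(N+1)].
\]

A \emph{weight} $w$ consists of a basis $x_0,\dots,x_N$ of $V$ and rational numbers $w_0,\dots,w_N$. We write $|w|=\sum w_i$. For a form $f$, let $w(f)$ be the least weight of a monomial of $f$. The terms of that weight make up the \emph{initial form} of $f$.

Let $w(\Phi)$ be the least weight of a non-zero Pl\"ucker coordinate of $\Phi$. Every basis $f_1,\dots,f_k$ of $\Phi$ satisfies $\sum w(f_j)\le w(\Phi)$, with equality exactly when the initial forms are linearly independent. Such \emph{adapted} bases exist by Gaussian elimination. The limit of $P$ under the one-parameter subgroup defined by $w$ is given by the initial forms of an adapted basis and of the $l_i$.

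For $c\le r$ put $\rho=\frac{r-c}{n+1}$, and define
\[
A(w)=|w|-w(\Phi)-\sum c_iw(l_i),\qquad S(w)=\frac{|w|-w(\Phi)/d}{n+1},
\]
\begin{equation}\label{eq:mu}
\mu(w)=A(w)-(r-c)S(w)=(1-\rho)|w|-\Big(1-\frac\rho d\Big)w(\Phi)-\sum c_iw(l_i).
\end{equation}

\begin{lemma}\label{lem:HM}
The number $\mu(w)$ does not change when a constant is added to all the $w_i$. The point $P$ is $\vec t(\vec c)$-semistable (respectively stable) if and only if $\mu(w)\ge0$ (respectively $\mu(w)>0$) for every non-constant weight $w$.
\end{lemma}

\begin{proof}
Adding $1$ to all the $w_i$ adds $r-c$ to $A(w)$ and $1$ to $S(w)$. We may therefore assume $|w|=0$. Formula \eqref{eq:t} says that $t_i=c_i/(1-\rho/d)$. Hence $\mu(w)$ is a positive multiple of $-w(\Phi)-\sum t_iw(l_i)$, which is the Hilbert--Mumford function.
\end{proof}

\begin{lemma}\label{lem:integral}
Suppose that $\kappa\le2$ and $c<r$. If $P$ is $\vec t(\vec c)$-semistable, then $X_P$ is integral of type $(k,d)$. In particular, it lies in no hyperplane.
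\end{lemma}

\begin{proof}
If a non-zero member of $\Phi$ is divisible by a linear form $x_0$, then $w=(1,0,\dots,0)$ gives $\mu(w)\le(1-\rho)-(1-\rho/d)<0$. Since $d\le3$, all non-zero members of $\Phi$ are therefore irreducible. This settles $k=1$, and for $k=2$ it shows that $X_P$ is a complete intersection.

Suppose that $k=2$ and $X_P$ is not integral. Being Cohen--Macaulay of degree $4$, it contains an $n$-dimensional variety of degree at most $2$. Such a variety has equations $x_0=g=0$ with $x_0$ linear and $\deg g\le2$. If $\deg g=2$, some non-zero member of $\Phi$ is divisible by $x_0$, which we have excluded. If $g=x_1$, then $w=(1,1,0,\dots,0)$ gives $\mu(w)\le2(1-\rho)-2(1-\rho/2)<0$.
\end{proof}

\section{K-semistable degenerations}\label{sec:deg}

Throughout this section $\kappa\le2$ and $\Delta=\sum c_iD_i$. Under \eqref{eq:dagger} we have $-K_X-\Delta\sim_\QQ(r-c)L$. By (K1), K-semistability then means that
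\begin{equation}\label{eq:val}
A_{X,\Delta}(E)\ge(r-c)S_L(E)\quad\text{for all prime divisors $E$ over $X$.}
\end{equation}

\begin{theorem}\label{thm:rigid}
Let $(X,\Delta)$ be an $n$-dimensional K-semistable log Fano pair, and let $L$ be an ample $\QQ$-Cartier Weil divisor satisfying \eqref{eq:dagger}. Then $R(X,L)=\bigoplus_{j\ge0}H^0(X,jL)$ is the homogeneous coordinate ring of a variety of type $(k,d)$.
\end{theorem}

\subsection{Reduction to the K-polystable case}

\begin{lemma}\label{lem:family}
Let $(\cX,\sum c_i\cD_i)$ be a family of marked log Fano pairs over the local ring $\cO$ of a smooth curve, with central fibre $X_0$. Suppose that the generic fibre carries a divisor $L$ as in \eqref{eq:dagger}.
\begin{enumerate}
\item The divisor $L$ specialises to a divisor $L_0$ on $X_0$ satisfying \eqref{eq:dagger}.
\item If the conclusion of Theorem \ref{thm:rigid} holds for $(X_0,L_0)$, then it holds for the generic fibre, and the family is induced by a morphism $\operatorname{Spec}\cO\to\cR_m$.
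\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cL$ be the closure of $L$ and $\varpi$ a uniformiser. As $X_0$ is a principal prime divisor, we have $-K_\cX\sim r\cL$ and $\cD_i\sim\cL$. Thus $(r-c)\cL\sim_\QQ-K_\cX-\sum c_i\cD_i$ is $\QQ$-Cartier and ample. The total space is regular along the smooth locus of $X_0$, so $\cL$ restricts to a Weil divisor $L_0$. The linear equivalences and the degree are preserved.

The reflexive sheaf $\cO_\cX(j\cL)$ is $S_2$, so its restriction to $X_0$ is torsion free and embeds in $\cO_{X_0}(jL_0)$. Hence the $\cO$-flat algebra $\mathcal A=\bigoplus_jH^0(\cX,j\cL)$ satisfies $\mathcal A/\varpi\mathcal A\subset R(X_0,L_0)$. In particular $h^0(L_0)\ge N+1$, which proves (1).

In (2), the ring $R(X_0,L_0)$ is generated by its part of degree one, which has dimension $N+1$. The inclusion is therefore an equality. By Nakayama's lemma and flatness, the generators and relations lift. So $\mathcal A$ is the quotient of $\cO[x_0,\dots,x_N]$ by $k$ forms of degree $d$. Finally, each $\cD_i$ is cut out by an element of $\mathcal A_1\setminus\varpi\mathcal A_1$.
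\end{proof}

Applying the lemma to the special test configuration in (K5), we reduce Theorem \ref{thm:rigid} to the case in which $(X,\Delta)$ is \emph{K-polystable}. We assume this for the rest of the section.

Choose a resolution $\pi\colon W\to X$ such that $\pi^*|L|=|M|+B$. Here $|M|$ is free, and the $\QQ$-divisor $B=\sum b_EE$ is the componentwise minimum of the $\pi^*D$ for $D\in|L|$. Since these pull-backs differ from $\pi^*L$ by principal divisors, $M=\pi^*L-B$ is integral. Also $h^0(W,M)=h^0(X,L)$. We require the union of $\operatorname{Supp}B$ and the exceptional locus to be a simple normal crossing divisor.

Let $\phi\colon W\to Z\subset\PP^{h^0(L)-1}$ be the surjective morphism given by $|M|$. Writing $\pi^*D_i=M_i+B$, we have
\begin{equation}\label{eq:crepant}
\pi^*(K_X+\Delta)=K_W+\sum c_iM_i+\sum a_EE,\qquad a_E=1-A_X(E)+cb_E .
\end{equation}
All $a_E$ are less than $1$, since $A_X(E)-cb_E\ge A_{X,\Delta}(E)>0$.

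For a divisor class $G$ on $W$ put $\deg G=G\cdot(\pi^*L)^{n-1}/L^n$. The degree of a sheaf is that of its first Chern class. We set
\[
\tau=\deg B,\qquad \sigma=\frac{r-c}{n}.
\]
Then $\deg K_W=-r$ and $\deg M=1-\tau>0$. Moreover $0<\sigma\le1$, and $\sigma<1$ if $\kappa=2$.

\subsection{A slope inequality}

The next statement is a form of the semistability of the orbifold tangent sheaf. It is proved by the approximation method of \cite{Gue16,DGP20}; see also Guenancia's appendix to \cite{XZ26}. We give the details, since the $D_i$ may be singular and may share components.

\begin{proposition}\label{prop:slope}
Let $\cF\subset T_W$ be a saturated subsheaf of rank $\nu$. Then $\deg\cF\le\nu\sigma+c$. If $d\phi$ vanishes on $\cF$, then $\deg\cF\le\nu\sigma+c\tau$.
\end{proposition}

\begin{proof}
We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Fix a K\"ahler form $\omega_0$ on $W$ and a smooth form $\theta\ge0$ in the class $(r-c)\pi^*L$. Give $\cO(M)$ the pull-back of the Fubini--Study metric, and let $l_i$ be a section defining $M_i$. Give each $\cO(E)$ a smooth metric with curvature $\theta_E$, such that the canonical section satisfies $|s_E|\le1$. By \eqref{eq:crepant}, there is a smooth volume form with $\Ric(dV)=\theta+c\,\phi^*\omega_{FS}+\sum a_E\theta_E$. After rescaling $dV$, the K\"ahler--Einstein metric of (K6) gives a bounded solution of
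\[
(\theta+dd^c\varphi)^n=e^{-\varphi}h\,dV,\qquad\sup\varphi=0,\qquad h=\prod|l_i|^{-2c_i}\prod|s_E|^{-2a_E}.
\]
Since the pair is klt, we can fix $p>1$ with $h\in L^p$ and $pa_E<1$ for all $E$.

\emph{Step 1: smooth approximations.} Put
\[
h_j=\prod(|l_i|^2+\epsilon_j)^{-c_i}\prod(|s_E|^2+\epsilon_j')^{-a_E}.
\]
We first choose $\epsilon_j\to0$, and then $\epsilon'_j\to0$ small enough depending on $\epsilon_j$. Two applications of dominated convergence give $h_j\to h$ in $L^p$. Let $\theta_j=\theta+\frac1j\omega_0$. Choose smooth $g_j>0$ with $g_j\to e^{-\varphi}h$ in $L^p$ and $\int g_j\,dV=\int\theta_j^n$. By Yau's theorem there are K\"ahler forms $\omega_j'=\theta_j+dd^cu_j$ and $\omega_j=\theta_j+dd^cv_j$, with $\sup u_j=\sup v_j=0$, and constants $C_j$ such that
\[
(\omega_j')^n=g_j\,dV,\qquad\omega_j^n=C_je^{-u_j}h_j\,dV .
\]

By Theorem \ref{thm:MA}, the $u_j$ are uniformly bounded. We claim that $u_j\to\varphi$ in $L^1$. Take a subsequence along which $u_j\to u$ in $L^1$ and $g_j$ converges almost everywhere. The envelopes $U_J=(\sup_{j\ge J}u_j)^*$ decrease to $u$. By Bedford--Taylor theory they satisfy $(\theta_J+dd^cU_J)^n\ge(\inf_{j\ge J}g_j)\,dV$. In the limit, $(\theta+dd^cu)^n\ge e^{-\varphi}h\,dV$. The masses agree, so equality holds. Since $\sup u=0$, uniqueness gives $u=\varphi$.

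It follows that $e^{-u_j}h_j\to e^{-\varphi}h$ in $L^p$ and $C_j\to1$. Hence the $v_j$ are uniformly bounded, and $\int|(\omega_j')^n-\omega_j^n|\to0$.

\emph{Step 2: comparison of the two metrics.} Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\omega_j'$ with respect to $\omega_j$, with arithmetic mean $\mathsf a$ and geometric mean $\mathsf g$. The two forms are cohomologous, so $\int(\mathsf a-1)\,\omega_j^n=0$. By Step 1,
\[
\int|\mathsf g-1|\,\omega_j^n\le\int|\mathsf g^n-1|\,\omega_j^n\longrightarrow0 .
\]
Thus $\Psi=(\mathsf a-\mathsf g)+|\mathsf g-1|$ satisfies $\int\Psi\,\omega_j^n\to0$. As a function on $[0,\infty)^n$, it is continuous, positive away from $(1,\dots,1)$, and at least $\mathsf a-1$. So for each $\eta>0$ there is a constant $C_\eta$ with $\sum|\lambda_i-1|\le\eta+C_\eta\Psi$. We conclude that
\begin{equation}\label{eq:eigen}
\int\sum_i|\lambda_i-1|\,\omega_j^n\longrightarrow0 .
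\end{equation}

\emph{Step 3: the curvature estimate.} For a real $(1,1)$-form $\alpha$ put $I_j(\alpha)=\frac1n\int\operatorname{tr}_{\omega_j}(\alpha|_\cF)\,\omega_j^n$, integrating over the locus where $\cF$ is a subbundle. If $\alpha\ge0$, then $0\le I_j(\alpha)\le\int\alpha\wedge\omega_j^{n-1}$. The Chern--Weil formula for saturated subsheaves \cite[Chapter V, \S8]{Kob87} gives
\begin{equation}\label{eq:CW}
c_1(\cF)\cdot[\theta_j]^{n-1}\le I_j(\Ric\omega_j).
\end{equation}
By construction,
\[
\Ric\omega_j=\omega_j'-\tfrac1j\omega_0+\sum c_i\alpha_{i,j}+\sum a_E\Theta_{E,j},
\]
where $\alpha_{i,j}=\phi^*\omega_{FS}+dd^c\log(|l_i|^2+\epsilon_j)$ and $\Theta_{E,j}=\theta_E+dd^c\log(|s_E|^2+\epsilon_j')$.

By \eqref{eq:eigen}, $I_j(\omega_j')\to\frac\nu n[\theta]^n$, and clearly $I_j(-\frac1j\omega_0)\le0$. The form $\alpha_{i,j}$ is the pull-back by $\phi$ of a K\"ahler form on projective space. Hence $I_j(\alpha_{i,j})\le M\cdot[\theta_j]^{n-1}$, and $I_j(\alpha_{i,j})=0$ if $d\phi$ vanishes on $\cF$.

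Next, put $\chi_j=\epsilon_j'/(|s_E|^2+\epsilon_j')$. Then $\Theta_{E,j}\ge\chi_j\theta_E\ge-C\chi_j\omega_0$. Since the $v_j$ are uniformly bounded, the Chern--Levine--Nirenberg inequality bounds $\int(-\log|s_E|^2)\,\omega_0\wedge\omega_j^{n-1}$ uniformly in $j$. So the mass of $\{|s_E|^2<\sqrt{\epsilon_j'}\}$ for the measure $\omega_0\wedge\omega_j^{n-1}$ tends to zero. Outside this set $\chi_j\le\sqrt{\epsilon_j'}$. Therefore $\int\chi_j\,\omega_0\wedge\omega_j^{n-1}\to0$, and
\[
-o(1)\le I_j(\Theta_{E,j})\le E\cdot[\theta_j]^{n-1}+o(1).
\]
If $E$ is exceptional, then $E\cdot[\theta]^{n-1}=0$, so $I_j(\Theta_{E,j})\to0$. If it is not, then $a_E=cb_E\ge0$.

Now let $j\to\infty$ in \eqref{eq:CW} and divide by $(r-c)^{n-1}L^n$. We obtain $\deg\cF\le\nu\sigma+c(1-\tau)+c\tau$, and the middle term is absent if $d\phi$ vanishes on $\cF$.
\end{proof}

From now on $b=\dim Z\ge1$ and $\nu=n-b$. Let $Z'$ be a resolution of $Z$, and let $H$ be the pull-back to $Z'$ of the hyperplane class. After replacing $W$ by a higher model, $\phi$ lifts to $\psi\colon W\to Z'$. The numbers $h^0(Z',K_{Z'}+aH)$ do not depend on the choice of $Z'$.

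\begin{corollary}\label{cor:slope}
\leavevmode
\begin{enumerate}
\item If $F$ is a fibre of a surjective morphism $W\to\PP^1$, then $\deg F\ge\sigma/2$.
\item If $\nu\ge1$ and $K_{Z'}+aH\sim_\QQ G\ge0$, then $r-a+\deg\psi^*G\le\nu\sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $f\colon W\to Y$ be surjective with $Y$ smooth, and let $\cF=\ker df$. Then $T_W/\cF$ is a subsheaf of full rank of $f^*T_Y$, so $\deg\cF\ge r+\deg f^*K_Y$. For $Y=\PP^1$, Proposition \ref{prop:slope} gives $r-2\deg F\le(n-1)\sigma+c$, which is (1).

For $f=\psi$ it gives $r-a(1-\tau)+\deg\psi^*G\le\nu\sigma+c\tau$. Since $r-c=n\sigma$, we get
\[
(1-\tau)(r-a)+\deg\psi^*G\le\nu\sigma-\tau n\sigma\le(1-\tau)\nu\sigma .
\]
Dividing by $1-\tau\in(0,1]$ proves (2).
\end{proof}

\subsection{The image of the hyperplane system}

\begin{proposition}\label{prop:finite}
The variety $Z$ has dimension $n$.
\end{proposition}

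\begin{proof}
Suppose that $\nu\ge1$. Note that $r-b=\nu+1-\kappa$, and that $\operatorname{codim}Z\ge k+\nu\ge2$.

\emph{Step 1: $Z$ has minimal degree} (compare \cite[Chapter 2]{LX26}). If $K_{Z'}+(b-1)H$ had a section, Corollary \ref{cor:slope} would give $\nu+2-\kappa\le\nu\sigma$. This is false both for $\kappa=1$ and for $\kappa=2$. Also $H^1(Z',\cO)=0$, because $H^1(W,\cO)=H^1(X,\cO)=0$.

Cut $Z'$ by general members of $|H|$ to get smooth irreducible varieties $Z'=Z_b\supset\dots\supset Z_1$. Kawamata--Viehweg vanishing shows inductively that $H^1(Z_j,\cO)=0$ for $j\ge2$. It also gives $H^1(K_{Z_j}+(j-2)H)=0$ for $j\ge3$, and the same holds for $j=2$ by Serre duality. So the restriction maps
\[
H^0(K_{Z_j}+(j-1)H)\longrightarrow H^0(K_{Z_{j-1}}+(j-2)H)
\]
are surjective. Hence $H^0(K_{Z_1})=0$ and $Z_1\cong\PP^1$. Since $h^0(Z_j,H)=h^0(Z_{j-1},H)+1$ for $j\ge2$, we find
\[
H^b+b=h^0(Z',H)\le h^0(X,L).
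\]
Thus $Z$ has the minimal possible degree $H^b=\operatorname{codim}Z+1\ge\nu+2$. By the del Pezzo--Bertini classification \cite{EH87}, $Z$ is a rational normal scroll, the Veronese surface, or a cone over one of these.

\emph{Step 2: $\kappa=2$, $\nu=1$ and $h^0(K_{Z'}+bH)\ge2$.} In the scroll case we take for $Z'$ a projective bundle over $\PP^1$, with fibre $F$. Then $K_{Z'}+bH\sim(H^b-2)F$, which has at least two sections. The two parts of Corollary \ref{cor:slope} give
\[
\nu+1-\kappa+\tfrac12\nu\sigma\le\nu\sigma .
\]
This is impossible for $\kappa=1$. For $\kappa=2$ it gives $\nu-1<\nu/2$, so $\nu=1$.

In the Veronese case we take $Z'=\PP(\cO_{\PP^2}(2)\oplus\cO_{\PP^2}^{b-2})$, and let $\ell$ be the pull-back of a line. Then $K_{Z'}\sim-(b-1)H-\ell$, and $H-2\ell$ is effective. So $K_{Z'}+bH\sim H-\ell$ has at least three sections. Moreover, Corollary \ref{cor:slope} applies with $a=b-\frac12$, and gives $\nu+\frac32-\kappa\le\nu\sigma$. Again $\kappa=2$.

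Suppose that $\nu\ge2$ in this case. Then $\sigma\ge\frac34$ and $n\ge4$. Let $E\subset X$ be a component of $\pi_*\psi^*\ell$ for a general line. As $L-2E$ is linearly equivalent to an effective divisor, $\vol(L-xE)\ge(1-x/2)^nL^n$ for $0\le x\le2$. Hence $S_L(E)\ge\frac2{n+1}$. Now \eqref{eq:val} yields $1\ge\frac{2n\sigma}{n+1}\ge\frac{3n}{2(n+1)}>1$, a contradiction.

\emph{Step 3: vector fields.} We now have $b=n-1=r$. A section of $K_{Z'}+bH$ pulls back to a section of $\Omega_W^{n-1}(rM)$. On the open subset of $X$ over which $\pi$ is an isomorphism, this sheaf is contained in $\Omega_X^{n-1}(rL)\cong T_X$. The complement of that subset has codimension at least two, so we obtain a vector field on $X$. It annihilates $\CC(Z)$, because $df\wedge\eta=0$ for every $f\in\CC(Z)$ and every rational top form $\eta$ on $Z'$.

Two independent sections give non-zero vector fields $\xi$ and $f\xi$, with $f\in\CC(Z)$ non-constant. They are linearly independent, and $[\xi,f\xi]=\xi(f)\xi=0$.

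The connected linear algebraic group $\Aut^0(X)$ preserves every Weil divisor class. So it acts on $|L|$, and the map $X\dashrightarrow Z$ is equivariant. Let $G$ be the identity component of the kernel of this action. The fields $\xi$ and $f\xi$ act trivially on $Z$, which is irreducible and non-degenerate. Hence they lie in $\operatorname{Lie}G$.

Since $G$ fixes every member of $|L|$, it is a normal subgroup of $\Aut^0(X,\Delta)$. By (K6), it is reductive. Its general orbits lie in the fibres of $X\dashrightarrow Z$, which are curves. A torus acting faithfully has general orbits of its own dimension, so $G$ has rank at most one. Thus $\operatorname{Lie}G$ is $0$, $\CC$ or $\mathfrak{sl}_2$. None of these contains a two-dimensional abelian subalgebra, and we have a contradiction.
\end{proof}

\subsection{The base locus}

\begin{proposition}\label{prop:free}
The divisor $L$ is Cartier and globally generated.
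\end{proposition}

\begin{proof}
For a prime divisor $E\subset W$, let $\Omega\subset\mathbb R^n$ be the Okounkov body of $\pi^*L$ for a flag starting with $E$ \cite{LM09}. With $y_1$ the first coordinate, we have
\[
\vol(\pi^*L-xE)=n!\,\vol(\Omega\cap\{y_1\ge x\}).
\]
So $S_L(E)$ is the first coordinate of the barycentre of $\Omega$. Since $\pi^*L-b_EE\ge M$, we also have
\begin{equation}\label{eq:slice}
\frac{\vol(\Omega\cap\{y_1\ge b_E\})}{\vol(\Omega)}\ge\frac{M^n}{L^n}.
\end{equation}

By Proposition \ref{prop:finite}, $M^n$ is the product of the degrees of $\phi$ and $Z$. The degree of $Z$ is at least $\operatorname{codim}Z+1\ge k+1$. Suppose that $M^n<L^n=d^k$. Then $(M^n,L^n)$ is $(2,3)$ or $(3,4)$. So $r=n-1$, and $\phi$ is birational onto a variety of minimal degree. Its general curve section is rational, whence
\begin{equation}\label{eq:genus}
(K_W+rM)\cdot M^{n-1}=-2 .
\end{equation}

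By Gr\"unbaum's inequality \cite{Gru60}, a closed half-space containing the barycentre of $\Omega$ contains at least the fraction $(\frac n{n+1})^n>\frac13$ of its volume. As $M^n/L^n\ge\frac23$, inequality \eqref{eq:slice} forces $S_L(E)>b_E$. By \eqref{eq:val},
\[
A_X(E)-cb_E\ge A_{X,\Delta}(E)>(r-c)b_E ,
\]
that is, $A_X(E)>rb_E$ for every $E$. Choosing the canonical divisor $K_X=-rL$, we have
\[
K_W+rM=\sum_E\big(A_X(E)-1-rb_E\big)E .
\]
This is an integral divisor with all coefficients greater than $-1$, so it is effective. This contradicts \eqref{eq:genus}.

Therefore $M^n=L^n$, and \eqref{eq:slice} shows that $\Omega\subset\{y_1\ge b_E\}$. But $\Omega$ meets $\{y_1=0\}$, since $\pi^*L$ is semiample. Hence $B=0$. As $|M|$ is free, every point of $X$ lies outside some member of $|L|$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
The variety $X$ is klt, hence Cohen--Macaulay. By Kawamata--Viehweg vanishing and Serre duality, $H^i(X,jL)=0$ for $0<i<n$ and all $j$. So $R=R(X,L)$ is a Gorenstein ring with canonical module $R(-r)$.

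By Proposition \ref{prop:free}, $n+1$ general elements of $R_1$ form a regular sequence. The quotient $\bar R$ is an Artinian Gorenstein algebra of length $d^k$, with socle in degree $n+1-r=\kappa$. If $\kappa=1$, it is $\CC[x]/(x^2)$. If $\kappa=2$, its Hilbert function is $(1,k,1)$, and multiplication is a non-degenerate pairing on $\bar R_1$. It is then $\CC[x]/(x^3)$ or $\CC[x,y]/(x^2,y^2)$. Lifting generators and relations along the regular sequence proves the theorem.
\end{proof}

\section{CM weights for complete intersections and hyperplane sections}\label{sec:cm}

We keep the assumption $\kappa\le2$. For $c<r$, let $U^K(\vec c)\subset\cR_m$ be the set of points $P$ such that $(X_P,\Delta_P)$ is a K-semistable log Fano pair of dimension $n$. It is invariant, and it is open by (K3). We write $L$ for the hyperplane class.

\begin{lemma}\label{lem:adj}
Let $c\le r$ and $P\in\cR_m$. Let $f_1,\dots,f_k$ be any basis of $\Phi$, and put $\Gamma=\sum\{f_j=0\}+\sum c_i\{l_i=0\}$ on $\Af^{N+1}$. Then $(\Af^{N+1},\Gamma)$ is lc if and only if $(X_P,\Delta_P)$ is an slc pair of dimension $n$. In that case $A(w)\ge0$ for every weight $w\ge0$.
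\end{lemma}

\begin{proof}
Let $Y_j=\{f_1=\dots=f_j=0\}\subset\Af^{N+1}$. We apply adjunction and its inversion to the Cartier divisors $Y_j\subset Y_{j-1}$ (\cite{Kaw07}, and \cite[\S2.1]{Kol23} in the non-normal case). They show that $(\Af^{N+1},\Gamma)$ is lc near the origin if and only if the affine cone over $(X_P,\Delta_P)$ is slc of dimension $n+1$ near the origin. By homogeneity, these local conditions are equivalent to the global ones. Since $r-c\ge0$, the cone is slc if and only if $(X_P,\Delta_P)$ is, by \cite[Lemma 3.1]{Kol13} applied to the normalisation. Finally, for an adapted basis, $A(w)$ is the log discrepancy of the monomial valuation $w$ with respect to $(\Af^{N+1},\Gamma)$.
\end{proof}

The limit of a pencil of quadrics can have a fixed component, and then the one-parameter subgroup does not give a flat family of complete intersections. This difficulty is handled in \cite{Pap22} through a classification of the pairs. We deal with it by changing the weight.

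\begin{proposition}\label{prop:KtoGIT}
We have $U^K(\vec c)\subset\cR_m^{ss}(\vec t(\vec c))$.
\end{proposition}

\begin{proof}
Let $P\in U^K(\vec c)$ and $X=X_P$. Call a weight \emph{regular} if the initial forms $g_1,\dots,g_k$ of an adapted basis form a regular sequence.

\emph{Step 1: regular weights.} Let $w\ge0$ be regular. Choose monomials of degree $j$ which give a basis of $\CC[x]/(g_1,\dots,g_k)$ in that degree. By descending induction on the weight, they span $H^0(X,jL)$. The two Hilbert functions agree, so they form a basis. Let $jS_j$ be their average weight. The bigraded Hilbert series of $\CC[x]/(g_1,\dots,g_k)$ is
\[
\frac{\prod_{i=1}^k(1-u^{w(g_i)}z^d)}{\prod_{i=0}^N(1-u^{w_i}z)} .
\]
Its derivative in $u$ at $u=1$ has leading term $d^k(|w|-w(\Phi)/d)(1-z)^{-n-2}$ at $z=1$. Hence $S_j\to S(w)$.

Let $0<\gamma<r-c$ be rational. For $j\gg0$, (K2) gives an lc pair obtained from $(X,\Delta_P)$ by adding coordinate hyperplanes, with total coefficient $\gamma$ and total weight $\gamma S_j$. Lemma \ref{lem:adj} for this larger tuple gives $A(w)-\gamma S_j\ge0$. Letting $j\to\infty$ and then $\gamma\to r-c$, we obtain $\mu(w)\ge0$. If $k=1$, every weight is regular, and we are done by Lemma \ref{lem:HM}.

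\emph{Step 2: reduction to regular weights.} Let $k=d=2$, and suppose that $\mu(w^0)<0$. By Lemma \ref{lem:HM} we may assume $w^0\ge0$. Consider the real weights $w\ge0$, in all bases, such that
\begin{equation}\label{eq:region}
\mu(w)\le\mu(w^0),\qquad A(w)+|w|\le A(w^0)+|w^0| .
\end{equation}
In a fixed basis, $\mu$ and $A$ are convex and piecewise linear with rational coefficients. They depend only on which coordinates of $\Phi$ and of the $l_i$ vanish. So \eqref{eq:region} defines only finitely many rational polyhedra. These are bounded, because $A\ge0$ by Lemma \ref{lem:adj}. Hence $|w|$ attains its maximum subject to \eqref{eq:region} at a rational weight $w$.

By Step 1, this weight is not regular. So $g_1$ and $g_2$ have a common linear factor. This factor is homogeneous for $w$, and after a change of basis within one weight space it is a coordinate. Increase the weight of that coordinate by a small $\epsilon>0$. Then $|w|$ increases by $\epsilon$, the number $w(\Phi)$ increases by at least $2\epsilon$, and no $w(l_i)$ decreases. So $A$ decreases by at least $\epsilon$, and by \eqref{eq:mu} so does $\mu$. The new weight still satisfies \eqref{eq:region}, contradicting maximality.
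\end{proof}

\begin{proposition}\label{prop:saturated}
If $P\in U^K(\vec c)$, then the polystable orbit in the closure of the orbit of $P$ is contained in $U^K(\vec c)$.
\end{proposition}

\begin{proof}
There is an integral weight $w$ which degenerates $P$ to a point $P_0$ of that orbit, and $\mu(w)=0$. By Lemma \ref{lem:integral}, $X_{P_0}$ is integral of type $(k,d)$. So $w$ defines a test configuration $(\cX,\Delta_\cX)$ with central fibre $(X_{P_0},\Delta_{P_0})$. It is normal by Serre's criterion.

Its compactification lies in $\PP=\PP(\bigoplus\cO_{\PP^1}(w_i))$. Let $\xi$ be the tautological class and $F$ a fibre, so that $\xi^{N+1}=|w|$ and $-K_{\PP/\PP^1}=(N+1)\xi-|w|F$. For an adapted basis, $\cX$ is the complete intersection of divisors of classes $d\xi-w(f_j)F$. The $i$-th hyperplane has class $\xi-w(l_i)F$. Therefore
\[
-K_{\cX/\PP^1}-\Delta_\cX=(r-c)\xi-A(w)F,\qquad \xi^{n+1}\cdot\cX=d^k(n+1)S(w).
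\]
Formula \eqref{eq:fut} now gives $\Fut=A(w)-(r-c)S(w)=\mu(w)=0$. By (K5), $P_0\in U^K(\vec c)$.
\end{proof}

\section{Proof of the Main Theorem and applications}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\kappa\le2$ and $\vec c\in\QQ^m_{>0}$ with $c<r$. Then $U^K(\vec c)=\cR_m^{ss}(\vec t(\vec c))$, and the universal family induces an isomorphism $\cM^{GIT}(\vec t(\vec c))\cong\cM^K(\vec c)$. It descends to the good moduli spaces, and it matches GIT (poly)stable points with K-(poly)stable pairs.
\end{theorem}

\begin{proof}
Write $U^K=U^K(\vec c)$ and $\cR^{ss}=\cR^{ss}_m(\vec t(\vec c))$. By Proposition \ref{prop:KtoGIT}, $U^K\subset\cR^{ss}$.

\emph{Step 1: equality holds if $U^K\ne\emptyset$.} This is the moduli continuity method, as in \cite{SS17,GMGS21,ADL24}. Let $P\in\cR^{ss}$. Since $\cR_m$ is irreducible, there is a curve through $P$ whose general point lies in $U^K$. After a base change, (K4) gives a K-semistable filling. By Lemma \ref{lem:family} and Theorem \ref{thm:rigid}, the filling is induced by a map to $\cR_m$, whose special point $P'$ lies in $U^K$. The two maps to $\cR^{ss}$ differ generically by a projective transformation. So $P$ and $P'$ have the same image in the GIT quotient, and their orbit closures contain the same polystable orbit. That orbit lies in $U^K$ by Proposition \ref{prop:saturated}. As $U^K$ is open and invariant, $P\in U^K$.

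\emph{Step 2: equality always holds.} There is a smooth K\"ahler--Einstein variety $X$ of type $(k,d)$: a smooth quadric, the Fermat cubic, or any smooth intersection of two quadrics \cite{AGP06}. This settles $m=0$.

For $m\ge1$, let $\vec c\,'\in\QQ^{mr}$ be obtained by replacing each $c_i$ with $r$ copies of $c_i/r$. Let $\Delta'$ be a sum of general hyperplane sections of $X$ with these coefficients. The divisor $\frac rc\Delta'$ has simple normal crossing support and coefficients at most $1$, so $(X,\frac rc\Delta')$ is lc. Hence, for all $E$,
\[
A_{X,\Delta'}(E)\ge\Big(1-\frac cr\Big)A_X(E)\ge(r-c)S_L(E).
\]
Thus $U^K(\vec c\,')\ne\emptyset$, and Step 1 applies to $\vec c\,'$. Given $P\in\cR_m$, repeat each of its hyperplanes $r$ times. The resulting point of $\cR_{mr}$ defines the same pair and the same function $\mu$ as $P$. By Lemma \ref{lem:HM}, the equality for $\vec c\,'$ implies the equality for $\vec c$.

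\emph{Step 3: the stacks.} The universal family over the smooth variety $\cR^{ss}$ is equivariant and generically log smooth. It therefore defines a morphism $\cM^{GIT}(\vec t(\vec c))\to\cM^K(\vec c)$. To construct the inverse, let $f\colon(\cX,\sum c_i\cD_i)\to T$ be the family over a smooth chart of $\cM^K(\vec c)$, so that $T$ is reduced. By Lemma \ref{lem:family} and Theorem \ref{thm:rigid}, every fibre is of type $(k,d)$, marked by hyperplane sections.

The fibres are klt Fano varieties. So they have $H^1(\cO)=H^2(\cO)=0$ and torsion-free Picard groups. It follows that, \'etale locally on $T$, there is a line bundle $\cL$ whose $r$-th power is anticanonical on the fibres. It is unique up to line bundles from $T$. By cohomology and base change, $f_*\cL$ is locally free of rank $N+1$. Likewise, the kernel of $\operatorname{Sym}^df_*\cL\to f_*\cL^d$ is a subbundle of rank $k$, and it cuts out $\cX$.

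Taking hyperplane sections maps the bundle of lines in $f_*\cL$ to the separated $T$-scheme of K-flat divisors on $\cX$ \cite[Chapter 7]{Kol23}. This map is proper. It is also a monomorphism: the fibres are normal, so a relative Cartier divisor is determined by its restriction to the complement of a closed subset of fibrewise codimension two. Hence it is a closed immersion. The section given by $\cD_i$ takes its values in the image, and it factors through the image because $T$ is reduced. Thus each $\cD_i$ is a relative hyperplane section.

We obtain a $\PGL(N+1)$-torsor over $T$ with an equivariant map to $U^K=\cR^{ss}$. This construction is canonical, so it descends to $\cM^K(\vec c)$ and gives the inverse morphism. Good moduli spaces are unique, so they are isomorphic too. On both sides, the polystable points are the closed points, and the stable points are the closed points with finite stabiliser.
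\end{proof}

Our first application is the analogue of Zhou's description of K-semistable domains for log smooth arrangements of hypersurfaces in projective space (see \cite[Theorem 1.2]{SZZ23}).

\begin{corollary}\label{cor:smooth}
Let $\kappa\le2$ and $c<r$. Then $\cM^K(\vec c)\neq\emptyset$ if and only if $(n+1)c_i\le\kappa+c$ for all $i$. In that case every log smooth pair is K-semistable. If $\kappa=2$, a log smooth pair is K-stable if and only if all these inequalities are strict.
\end{corollary}

\begin{proof}
The inequalities say that $c_i\le1-\rho$. Take $l_i$ as a coordinate of weight $1$, and give the other coordinates weight $0$. Then $\mu\le1-\rho-c_i$, so the conditions are necessary.

Conversely, let $P$ be log smooth. The function $\mu(w)$ is affine in $\vec c$. So it is enough to prove $\mu\ge0$ at the vertices of
\[
\Pi=\{\vec c\in\mathbb R^m_{\ge0}:\ c\le r,\ (n+1)c_i\le\kappa+c\text{ for all }i\}.
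\]
The projective transformation $y_i=(n+1)c_i/(\kappa+c)$ maps $\Pi$ onto $\{y\in[0,1]^m:\sum y_i\le r\}$, whose vertices are integral. Thus at a vertex there is a set $I$ with $|I|\le r$ such that $c_i=1-\rho$ for $i\in I$, and $c_i=0$ otherwise.

The filtration of $V$ by $w$ induces a weight $\bar w$ on $V/\langle l_i:i\in I\rangle$. Let $\bar\Phi$ be the restriction of $\Phi$ to $\bigcap_{i\in I}H_i$. Then $|w|-\sum_{i\in I}w(l_i)\ge|\bar w|$ and $\bar w(\bar\Phi)\ge w(\Phi)$. Hence
\[
\mu(w)\ge(1-\rho)|\bar w|-(1-\rho/d)\,\bar w(\bar\Phi).
\]
After adding a constant to $w$, we may assume $|\bar w|=0$. The system $\bar\Phi$ defines a smooth complete intersection, so its discriminant is non-zero and it is GIT semistable. Thus $\bar w(\bar\Phi)\le0$ and $\mu(w)\ge0$.

If the inequalities are strict, then $(1+\epsilon)\vec c\in\Pi$ for small $\epsilon>0$. Smooth cubics and smooth intersections of two quadrics are GIT stable. So for $\kappa=2$ and non-constant $w$, we have $\mu(w)>0$ at the origin of $\Pi$, and therefore also at $\vec c$.
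\end{proof}

The freedom to add hyperplanes also gives information on unstable pairs, including the case $\Delta=0$.

\begin{corollary}\label{cor:delta}
Let $\kappa\le2$, and let $P\in\cR_m$ define an $n$-dimensional log Fano pair $(X,\Delta)$. Put
\[
\delta_{\mathrm{lin}}=\inf_w\frac{A(w)}{(r-c)S(w)},
\]
where $w$ runs over the non-zero weights with $\min_iw_i=0$. Then $\min\{1,\delta(X,\Delta)\}=\min\{1,\delta_{\mathrm{lin}}\}$.
\end{corollary}

\begin{proof}
For such $w$, Lemma \ref{lem:adj} gives $w(\Phi)\le|w|$, so $S(w)\ge|w|/(2n+2)>0$. Fix a rational $\gamma\in(0,1)$. Add to $\Delta$ the sections by $p$ general hyperplanes $\{h_j=0\}$, each with coefficient $(1-\gamma)(r-c)/p$. The new boundary $\Delta'$ satisfies $-K_X-\Delta'\sim_\QQ\gamma(r-c)L$. The function \eqref{eq:mu} for the new tuple is
\[
\mu'(w)=A(w)-\gamma(r-c)S(w)-\frac{(1-\gamma)(r-c)}{p}\sum_jw(h_j).
\]
By Bertini's theorem, $(X,\Delta+\sum\{h_j=0\})$ is lc. So $(1-r/p)A_{X,\Delta}\le A_{X,\Delta'}\le A_{X,\Delta}$. Any $N+1$ of the $h_j$ are independent, and those of positive weight lie in a proper subspace of $V$. They are therefore independent, and $0\le\sum w(h_j)\le|w|\le(2n+2)S(w)$.

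If $\gamma<\delta(X,\Delta)$, then $(X,\Delta')$ is K-semistable for $p\gg0$. By Theorem \ref{thm:main}, $\mu'\ge0$, and so $\gamma\le\delta_{\mathrm{lin}}$. If $\gamma<\delta_{\mathrm{lin}}$, then $\mu'\ge0$ for $p\gg0$. By Theorem \ref{thm:main}, $(X,\Delta')$ is K-semistable, and so $\gamma\le\delta(X,\Delta)$.
\end{proof}

Finally, we pass to the boundary of the log Fano range, where \eqref{eq:t} becomes $\vec t=\vec c$.

\begin{corollary}\label{cor:cy}
Let $\kappa\le2$ and $c=r$. A point $P\in\cR_m$ is $\vec c$-semistable if and only if $(X_P,\Delta_P)$ is an slc pair of dimension $n$.
\end{corollary}

\begin{proof}
Here $\mu=A$, so slc pairs are semistable by Lemmas \ref{lem:HM} and \ref{lem:adj}. Conversely, let $P$ be semistable. After repeating hyperplanes as in Step 2 of the proof of Theorem \ref{thm:main}, we may assume that $U^K((1-\epsilon)\vec c)\neq\emptyset$ for all rational $\epsilon\in(0,1)$. By Theorem \ref{thm:main} and \cite{Tha96}, for small $\epsilon$ this set is independent of $\epsilon$ and lies in $\cR^{ss}_m(\vec c)$. The induced map of projective quotients is dominant, hence surjective.

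We thus find a point $P'$ with the same image as $P$, such that $(X_{P'},(1-\epsilon)\Delta_{P'})$ is klt for all small $\epsilon$. Then $(X_{P'},\Delta_{P'})$ is lc. Choose an integral weight $w\ge0$ degenerating $P'$ to a polystable point $P_0$, so that $A(w)=0$. Form the divisor $\Gamma'$ of Lemma \ref{lem:adj} using an adapted basis. Consider the birational endomorphism
\[
(x,s)\longmapsto(s^{w_0}x_0,\dots,s^{w_N}x_N,s)
\]
of $\Af^{N+1}\times\Af^1$. The crepant pull-back of the lc boundary $\Gamma'\times\Af^1+\{s=0\}$ is the strict transform of $\Gamma'\times\Af^1$ plus $(1-A(w))\{s=0\}$. By adjunction to $\{s=0\}$, the divisor $\Gamma_0$ given by the initial forms is an lc boundary. Log canonicity is an open condition, and $P_0$ lies in the closure of the orbit of $P$. So Lemma \ref{lem:adj} shows that $(X_P,\Delta_P)$ is slc of dimension $n$.
\end{proof}

\section{Complete intersections of other types}\label{sec:sharp}

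We use two classical degenerations, modelled on hyperelliptic limits of plane quartics and trigonal limits of canonical curves of genus five. A large general boundary makes them K-stable.

\begin{theorem}\label{thm:sharp}
Let $\kappa\ge3$ and $m>r$. For all rational $c<r$ close enough to $r$, the stack $\cM^K(\frac cm,\dots,\frac cm)$ contains a K-stable marked pair which is not isomorphic to the marked pair of any point of $\cR_m$.
\end{theorem}

\begin{proof}
We construct a flat family $X_s$, for $s\in\Af^1$ near $0$, with $\omega_{X_s}=\cO(-r)$ and with $X_s$ of type $(k,d)$ for $s\ne0$. Let $D_1,\dots,D_m$ be cut out by general linear forms. The fibre $X=X_0$ will have two properties:
\begin{enumerate}
\item[(a)] the pair $(X,\frac rm\sum D_i)$ is klt;
\item[(b)] the ring $R(X,D_1)$ is not the coordinate ring of a variety of type $(k,d)$.
\end{enumerate}
This suffices. By (a) and (K2), the number $\epsilon=\delta(X,\frac rm\sum D_i;D_1)$ is positive. If $r-\epsilon<c<r$, then $\delta(X,\frac cm\sum D_i)\ge\epsilon/(r-c)>1$, so the pair is K-stable. By (K3), the nearby fibres are K-stable, and they are limits of K-stable log smooth pairs. Hence the pair lies in $\cM^K$. By (b), it does not come from $\cR_m$.

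\emph{Case $d\ge3$.} In $\PP(1^{N+1},2)$, with coordinates $x_0,\dots,x_N,y$, put
\[
X_s=\{q(x)=sy,\ F_1(x,y)=\dots=F_k(x,y)=0\},
\]
where $q$ is a general quadric and the $F_j$ are general of degree $d$. This is a family of weighted complete intersections near $s=0$. For $s\ne0$ we can eliminate $y$, so $X_s$ is of type $(k,d)$. By Bertini's theorem, $X$ is smooth away from the point $o=\{x=0\}$, and $\sum D_i$ has simple normal crossings there. If $d$ is even, then $o\notin X$, and (a) follows from $m>r$.

If $d$ is odd, the $F_j(x,1)$ have general linear terms. So near $o$, the variety $X$ is the quotient of an $n$-dimensional ordinary double point by $x\mapsto-x$. The quotient map is \'etale away from the origin, so we may check (a) on the cover. Blowing up the origin gives a log resolution. The exceptional divisor has log discrepancy $n-1-r=\kappa-2>0$ for the pair, which proves (a).

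For either parity, the $x_i$ are linearly independent on $X$ and satisfy the relation $q(x)=0$. Since $d\ge3$, this proves (b).

\emph{Case $d=2$, $k\ge3$.} For vectors $u,v,z\in\CC^3$, consider the equations
\begin{equation}\label{eq:pf}
u\times v=sz,\qquad u\cdot z=0,\qquad v\cdot z=0 .
\end{equation}
They are the five Pfaffians defining the affine cone over $\operatorname{Gr}(2,5)$. The fibre $T\subset\Af^9$ over $s=0$ is the cone over a Schubert divisor. It has codimension $3$ and is Gorenstein with rational singularities \cite{Kem76}, hence canonical.

Substitute general linear forms on $\PP^N$ for the entries of $u$ and $v$, and general quadrics for the entries of $z$. Define $X_s\subset\PP^N$ by \eqref{eq:pf} together with $k-3$ further general quadrics. Evaluation is a smooth morphism from the product of $\Af^{N+1}\setminus\{0\}$ and the space of all such choices to $\Af^9\times\Af^{k-3}$. So for a general choice, $X$ has codimension $k$ and canonical singularities.

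For $s$ near $0$, the coordinate ring of $X_s$ is then resolved by the Buchsbaum--Eisenbud complex \cite{BE77} tensored with a Koszul complex. The last term of this resolution is generated in degree $6+2(k-3)=2k$. Hence the family is flat, and its fibres are connected and arithmetically Gorenstein, with $\omega=\cO(-r)$. For $s\ne0$, the two cubic equations follow from the quadratic ones, so $X_s$ is of type $(k,2)$.

Property (a) follows from Bertini's theorem and $m>r$. The quadrics containing $X$ are spanned by the entries of $u\times v$ and the $k-3$ further quadrics. Their common zero locus has codimension at most $k-1$. Since $X$ is projectively normal, this proves (b).
\end{proof}

\end{document}
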